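\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\di}{div}
\newcommand{\br}{\bar{\mathrm r}}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[A short proof of a variant of R\"ohr's vanishing theorem]
{A short proof of a variant of R\"ohr's vanishing theorem with a sharp bound
for the normal reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to\spec(A)$ be a resolution of a normal surface singularity and let $L$
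be a divisor on $X$ without fixed components. Okuma, Watanabe and Yoshida found
a numerical condition which forces $h^1(\cO_X(L))$ to equal the geometric genus
of the locus orthogonal to $L$. We give a short elementary proof of their
theorem. It needs a weaker hypothesis, involving only the finitely many cycles
which occur in computation sequences for the fundamental cycle. As a
consequence, the normal reduction number of a non-rational singularity satisfies
$\br(A)\le 2p_f(A)$, where $p_f(A)$ is the fundamental genus. This bound is
attained for every positive value of $p_f(A)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,\m,k)$ is a \emph{normal surface singularity}: an excellent
normal local domain of dimension two which contains an algebraically closed field
isomorphic to its residue field $k$. The characteristic is arbitrary. Fix a
resolution $X\to\spec(A)$ with exceptional curve $E=\bigcup E_i$. A \emph{cycle}
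is an integral combination of the irreducible components $E_i$, and $\chi(C)$
stands for $\chi(\cO_C)$. Write $\cB$ for the finite set of cycles occurring in
computation sequences for the fundamental cycle (see Section~\ref{s:pre}).

A classical theorem of Laufer \cite{La} gives $H^1(\cO_X(L))=0$ for every divisor
$L$ such that $L-K_X$ is nef. R\"ohr \cite{Ro} obtained the same conclusion
assuming only that $LC>-2\chi(C)$ for all $C\in\cB$. Okuma, Watanabe and Yoshida
\cite{OWY} proved a variant which computes $h^1(\cO_X(L))$ in cases where it need
not vanish. To state it, put
\[
L^{\bot}=\bigcup_{LE_i=0}E_i,\qquad \cB(L)=\{C\in\cB\mid LC\ne0\},
\]
and
\[
p_g(L^\bot)=\max\{h^1(\cO_W)\mid \text{$W\ge0$ is a cycle supported in $L^\bot$}\}.
\]
The last number is the total geometric genus of the points to which $L^\bot$
contracts. Let $\cB(L)^e$ consist of the sums $C_1+C_2$, where $C_1\in\cB(L)$,
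the cycle $C_2\ge0$ is supported in $L^\bot$, and $C_1E_i\le0$ for each
$E_i\le C_2$.

\begin{thm}[{\cite[Theorems 1.2 and 3.4]{OWY}}]\label{t:OWY}
Let $L$ be a divisor without fixed components such that $LC>-2\chi(C)$ for all
$C\in\cB(L)^e$. Then $h^1(\cO_X(L))=p_g(L^\bot)$, and $H^1(\cO_Y(f_*L))=0$ for
the contraction $f\colon X\to Y$ of $L^\bot$.
\end{thm}

The proof in \cite{OWY}, the only one known to us, takes place on the singular
surface $Y$. It constructs a pull-back for Weil divisors on $Y$ and compares
Euler characteristics under this pull-back. It then applies duality and a lemma
of \cite{CFHR} to non-reduced curves on $Y$, and passes from $\cB(L)^e$ to
arbitrary cycles by Konno's decomposition theorem \cite{Ko}. Our proof uses none
of these steps, and it gives a stronger statement.

\begin{thm}[see Theorem~\ref{t:main}]\label{t:main0}
Theorem~\ref{t:OWY} remains true when $\cB(L)^e$ is replaced by its subset
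$\cB(L)$.
\end{thm}

The argument consists of two choices. Take a minimal cycle $D$ which carries all
of $H^1(\cO_X(L))$. Then take a maximal member $C\le D$ of $\cB$ containing a
given component of $D$. The two choices give, respectively, the two inequalities
in
\[
LC\le (K_X+D)C\le (K_X+C)C=-2\chi(C).
\]
The hypothesis therefore forces $D$ to lie in $L^\bot$, where $\cO_X(L)$ is
trivial.

Both choices have precedents. The cycle $D$ is the analogue for a line bundle of
Reid's cohomological cycle \cite[4.8]{Re} (cf.\ Nagy--N\'emethi
\cite[\S5.5]{NN}), and removing one component at a time is the usual way to prove
Laufer's theorem. Testing on $\cB$ is R\"ohr's idea, and $C$ is a chain-connected
component of $D$ in the sense of \cite{Ko}. A minimal cycle also appears in
\cite[Lemma 3.3]{OWY}, where it lies on $Y$ and is minimal with nonzero $H^1$.
Our contribution is the way these ideas are combined. Requiring $D$ to carry the
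whole of $H^1$ lets us stay on $X$, and intersecting with $C$ instead of $D$
removes the need to decompose $D$.

The motivation for Theorem~\ref{t:OWY} was to bound the normal reduction number
$\br(A)$. The inequality $\br(A)\le p_a(A)+1$, where $p_a(A)$ is the arithmetic
genus, is due to Nagy, N\'emethi and Okuma \cite{NNO}; see
\cite[Theorem 4.9]{OWY} for the present generality. For the fundamental genus
$p_f(A)$, it is shown in \cite{OWY} that $\br(A)\le p_f(A)+1$ holds for almost
cone singularities but fails in general. Since every member of $\cB$ has genus at
most $p_f(A)$, Theorem~\ref{t:main0} yields a general bound.

\begin{thm}[see Theorem~\ref{t:pf} and Example~\ref{e:sharp}]\label{t:pf0}
If $A$ is not rational, then $\br(A)\le 2p_f(A)$. For each $p\ge1$ there is a
singularity with $p_f(A)=p$ and $\br(A)=2p$.
\end{thm}

The case $p_f(A)=1$ is Okuma's theorem on elliptic singularities
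\cite[Theorem 3.3]{Ok}.

Section~\ref{s:pre} recalls the standard facts that we use.
Section~\ref{s:van} contains the proof of Theorem~\ref{t:main0}. In
Section~\ref{s:nr} we derive the bounds by $p_f(A)$ and by $p_a(A)$. The examples
in Section~\ref{s:ex} show that the hypothesis of Theorem~\ref{t:main0} is
strictly weaker than that of Theorem~\ref{t:OWY}, and that the bound $2p_f(A)$ is
sharp.

\section{Preliminaries}\label{s:pre}

\subsection{Cycles and computation sequences}
For a cycle $C>0$, put $p_a(C)=1-\chi(C)$. The adjunction formula reads
\begin{equation}\label{eq:adj}
(K_X+C)C=-2\chi(C)=2p_a(C)-2 .
\end{equation}
The \emph{fundamental cycle} $Z_f$ is the smallest positive cycle with
$Z_fE_i\le0$ for all $i$. A \emph{computation sequence} starts from any component
of $E$, and passes from a cycle $C$ to $C+E_j$, for any $E_j$ with $CE_j>0$, as
long as such an $E_j$ exists. Whatever choices are made, it ends at $Z_f$
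\cite{La}. Thus
\begin{equation}\label{eq:B}
E_i\in\cB \text{ for all $i$},\qquad
C\in\cB,\ CE_j>0\ \Longrightarrow\ C+E_j\in\cB .
\end{equation}
No other property of $\cB$ is needed in Section~\ref{s:van}.

\subsection{Cohomology of invertible sheaves}\label{s:coh}
Let $L$ be a divisor on $X$ and $D\ge0$ a cycle, with $\cO_D=0$ if $D=0$. The
restriction map
\begin{equation}\label{eq:res}
H^1(\cO_X(L))\longrightarrow H^1(\cO_D(L))
\end{equation}
is surjective, because coherent sheaves on $X$ have no $H^2$. Its source has
finite length, so by the theorem on formal functions it is bijective for large
$D$.

We say that $L$ has \emph{no fixed components} if
$H^0(\cO_X(L-E_i))\ne H^0(\cO_X(L))$ for every $i$. As $k$ is infinite, some
section then lies outside all of these subspaces. Hence $L\sim H$ for an
effective divisor $H$ containing no $E_i$. We have $LE_i=HE_i\ge0$, with equality
exactly when $H$ misses $E_i$. So $L$ is nef, $H\cap L^\bot=\emptyset$, and
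\begin{equation}\label{eq:triv}
\cO_W(L)\cong\cO_W\quad\text{for every cycle $W\ge0$ supported in $L^\bot$.}
\end{equation}

A \emph{contraction} of $L^\bot$ is a proper birational morphism
$f\colon X\to Y$ over $\spec(A)$, with $Y$ normal, whose exceptional set is
$L^\bot$. In \cite{OWY} it is realized by
$Y=\proj\bigoplus_{n\ge0}H^0(\cO_X(nL))$; the construction plays no role here.

\section{The vanishing theorem}\label{s:van}

Call a cycle $D\ge0$ \emph{minimal for $L$} if it is minimal among the effective
cycles for which \eqref{eq:res} is bijective. By Section~\ref{s:coh}, such a
cycle exists for every divisor $L$.

\begin{lem}\label{l:min}
If $D$ is minimal for $L$, then $LC\le(K_X+D)C$ for every cycle $C$ with
$0<C\le D$.
\end{lem}

\begin{proof}
By linearity we may assume that $C=E_i$. Consider the exact sequence
\[
0\to\cO_{E_i}(L-D+E_i)\to\cO_D(L)\to\cO_{D-E_i}(L)\to0 .
\]
The minimality of $D$ gives $H^1(\cO_{E_i}(L-D+E_i))\ne0$. An invertible sheaf
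with nonzero $H^1$ on the integral curve $E_i$ has degree at most
$2p_a(E_i)-2$. Hence $(L-D+E_i)E_i\le(K_X+E_i)E_i$, which is the assertion.
\end{proof}

\begin{thm}\label{t:main}
Let $L$ be a divisor without fixed components such that $LC>-2\chi(C)$ for all
$C\in\cB(L)$. Then $h^1(\cO_X(L))=p_g(L^\bot)$. Moreover, $H^1(\cO_Y(f_*L))=0$
if $f\colon X\to Y$ is a contraction of $L^\bot$.
\end{thm}

\begin{proof}
Let $D$ be minimal for $L$, and let $E_i$ be any component of $D$. Choose
$C\in\cB$ maximal subject to $E_i\le C\le D$. By \eqref{eq:B} and maximality,
$CE_j\le0$ for every component $E_j$ of $D-C$, so that $DC\le C^2$. Now
Lemma~\ref{l:min} and \eqref{eq:adj} give
\begin{equation}\label{eq:key}
LC\le(K_X+D)C\le(K_X+C)C=-2\chi(C).
\end{equation}
By hypothesis $C\notin\cB(L)$, that is, $LC=0$. Since $L$ is nef, $LE_i=0$.
Thus $D$ is supported in $L^\bot$.

For every cycle $W\ge0$ supported in $L^\bot$, \eqref{eq:triv} and
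\eqref{eq:res} give
\[
h^1(\cO_W)=h^1(\cO_W(L))\le h^1(\cO_X(L)),
\]
with equality for $W=D$. Therefore $p_g(L^\bot)=h^1(\cO_X(L))$.

Finally, $f_*\cO_X(L)=\cO_Y(f_*L)$, because $f_*\cO_X=\cO_Y$ and $L$ is linearly
equivalent to a divisor disjoint from $L^\bot$. The Leray spectral sequence gives
an injection
\[
H^1(Y,f_*\cO_X(L))\hookrightarrow H^1(\cO_X(L))\cong H^1(\cO_D(L)).
\]
By functoriality it factors through $H^1(Y,f_*\cO_D(L))$, which is zero because
$f(\supp D)$ is a finite set of closed points. Hence $H^1(\cO_Y(f_*L))=0$.
\end{proof}

Taking $C_2=0$ in the definition of $\cB(L)^e$ shows that
$\cB(L)\subset\cB(L)^e$. So Theorem~\ref{t:OWY} is proved as well.

\begin{rem}
The derivation of \eqref{eq:key} is valid for an arbitrary divisor $L$. If
$LC>-2\chi(C)$ for all $C\in\cB$, it shows that $D=0$, and so $H^1(\cO_X(L))=0$.
This is R\"ohr's theorem, with no assumption on fixed components.
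\end{rem}

\section{Upper bounds for the normal reduction number}\label{s:nr}

Let $I$ be an integrally closed $\m$-primary ideal with minimal reduction $Q$.
Its \emph{normal reduction number} $\br(I)$ is the least $r\ge1$ such that
$\overline{I^{n+1}}=Q\overline{I^n}$ for all $n\ge r$, where the bar denotes
integral closure. The maximum of $\br(I)$ over all such $I$ is $\br(A)$.

Choose $X$ so that $I\cO_X=\cO_X(-Z)$ for a cycle $Z>0$. This sheaf is generated
by global sections. Put $q(n)=h^1(\cO_X(-nZ))$. By
\cite[Proposition 2.2]{OWYc},
\[
\ell_A\bigl(\overline{I^{n+1}}/Q\overline{I^n}\bigr)=q(n+1)-2q(n)+q(n-1)
\qquad(n\ge1).
\]
Consequently, for any integer $m\ge0$,
\begin{equation}\label{eq:br}
\text{$q(n)$ is constant for $n\ge m$}\ \Longrightarrow\ \br(I)\le m+1 .
\end{equation}

The genera $p_f(A)=p_a(Z_f)$ and $p_a(A)=\max_{C>0}p_a(C)$ do not depend on $X$,
and $A$ is non-rational exactly when $p_f(A)\ge1$ \cite{Ar}. By \eqref{eq:adj},
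\[
p_a(C+E_j)=p_a(C)+p_a(E_j)+CE_j-1,
\]
so the genus never drops along a computation sequence. Hence $p_a(C)\le p_f(A)$
for all $C\in\cB$.

The first inequality below is that of \cite[Theorem 4.7]{OWY}, with $\cB(Z)$ in
place of $\cB(Z)^e$.

\begin{thm}\label{t:pf}
If $A$ is not rational, then
\[
\br(I)\le 2+\max_{C\in\cB(Z)}\left\lfloor\frac{2p_a(C)-2}{-ZC}\right\rfloor
\le 2p_f(A).
\]
In particular, $\br(A)\le2p_f(A)$.
\end{thm}

\begin{proof}
Call the maximum $\mu$. Since $Z_f\in\cB(Z)$ and $p_f(A)\ge1$, we have
$\mu\ge0$. Since $-ZC\ge1$ and $p_a(C)\le p_f(A)$ for $C\in\cB(Z)$, we have
$\mu\le2p_f(A)-2$. For every $n\ge\mu+1$, Theorem~\ref{t:main} applies to $L=-nZ$
and gives $q(n)=p_g(Z^\bot)$. Now use \eqref{eq:br}.
\end{proof}

The known bound by the arithmetic genus can also be proved on $X$. The degree
estimate in the following proof is borrowed from \cite{OWY}.

\begin{thm}[{\cite{NNO}, \cite[Theorem 4.9]{OWY}}]
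$\br(A)\le p_a(A)+1$.
\end{thm}

\begin{proof}
Let $n\ge p_a(A)$. We show that $q(n)\le q(j)$ for all $j\ge0$. It then follows
that $q$ is constant from $p_a(A)$ on, and \eqref{eq:br} applies.

Let $D$ be minimal for $-nZ$. If $D=0$, then $q(n)=0$. Otherwise
Lemma~\ref{l:min} with $C=D$ gives
\[
n(-ZD)\le2p_a(D)-2\le 2n-2,
\]
so $-ZD\le1$. Take $H\sim-Z$ as in Section~\ref{s:coh}. The scheme $P=H\cap D$
has length $-ZD$, so it is empty or a reduced point. For $j\ge0$, consider
\[
0\to\cO_D(-jZ)\to\cO_D(-(j+1)Z)\to\cO_P\to0 .
\]
The middle sheaf is globally generated, so its sections surject onto
$H^0(\cO_P)$. Hence $h^1(\cO_D(-jZ))$ is independent of $j\ge0$, and
\[
q(n)=h^1(\cO_D(-nZ))=h^1(\cO_D(-jZ))\le q(j). \qedhere
\]
\end{proof}

\section{Examples}\label{s:ex}

In this section $k=\C$, and $E$ also denotes the reduced exceptional cycle. The
first example compares the hypotheses of Theorems~\ref{t:OWY} and~\ref{t:main}.

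\begin{ex}
Let $p,m\ge2$ and let $A$ be the local ring at the origin of
$x^2+y^{2p+1}+z^{2(2p+1)m}=0$. Its minimal resolution is described in
\cite[Example 2.2]{OWY}. The exceptional set is a chain $E_1,\dots,E_m$, in which
$E_1$ has genus $p$ and $E_1^2=-1$, while the others are rational $(-2)$-curves.
The exceptional part of $\di_X(z)$ is $E=Z_f$.

For $n\ge1$, the divisor $L=-nE$ has no fixed components, $LE_m=n$, and $LE_i=0$
for $i<m$. Every $C\in\cB(L)$ has $LC=n$ and $p_a(C)\le p$. So
Theorem~\ref{t:main} applies as soon as $n>2p-2$.

Now put $Z_j=E_1+\dots+E_j$. Then $\chi(Z_j)=1-p$, and $Z_jE_i=0$ for $i<j$. The
cycle $C=Z_m+(Z_{m-1}+\dots+Z_1)$ therefore belongs to $\cB(L)^e$, with $LC=n$
and $\chi(C)=m(1-p)$. Thus Theorem~\ref{t:OWY} requires $n>m(2p-2)$.
\end{ex}

The second example is modelled on a singularity of Tomari (see
\cite[Example 6.6]{OWY}), which has the resolution graph of the case $p=2$.

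\begin{ex}\label{e:sharp}
Let $p\ge1$ and
\[
A=\C[[x,y,z]]/(z^2-g),\qquad g=y\prod_{j=1}^p\bigl((y-jx)^4+x^6\bigr).
\]
The ring $A$ is normal since $g$ is reduced. We claim that $p_f(A)=p$ and
$\br(A)=2p$.

Blow up the origin of the $(x,y)$-plane and normalize the double cover. In the
coordinates $t=y/x$ and $w=z/x^{2p}$, the resulting surface is
\[
w^2=xt\prod_{j=1}^p\bigl((t-j)^4+x^2\bigr).
\]
Its exceptional curve $E_0$ is smooth and rational, and $x$ vanishes along it to
order two. At $t=\infty$ the surface is smooth, and the proper transform $H$ of
$\{x=0\}$ meets $E_0$ transversally. The singular points are the points
$t=0,1,\dots,p$ of $E_0$.

The point $t=0$ is an ordinary double point. It is resolved by a rational
$(-2)$-curve $F$, along which $x$ has order one. At $t=j\ge1$, put $u=t-j$. After
$w$ is multiplied by a unit, the equation becomes $w^2=x(x^2+u^4)$. This simple
elliptic singularity is resolved by the blow-up with weights $(1,2,3)$ for
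$(u,x,w)$, which produces an elliptic curve $E_j$ with $E_j^2=-1$, along which
$x$ has order two. Each of $F,E_1,\dots,E_p$ meets the proper transform of $E_0$,
again written $E_0$, transversally at one point. On this resolution $X$,
\[
\di_X(x)=2E_0+F+2(E_1+\dots+E_p)+H,
\]
and intersecting with $E_0$ gives $E_0^2=-(p+1)$. Hence $EE_j=0$ for
$0\le j\le p$, and $EF=-1$. It follows that $Z_f=E$. As the dual graph is a tree,
$p_f(A)=p_a(E)=p$.

The ideal $Q=(x,y)$ is a minimal reduction of $\m$. Since $z^2=g\in\m^{4p}$, we
have $z\in\overline{\m^{2p}}$, whereas $z\notin Q$. Thus
$\overline{\m^{2p}}\ne Q\overline{\m^{2p-1}}$, and $\br(\m)\ge2p$. By
Theorem~\ref{t:pf}, $\br(A)=2p$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ar}
M.~Artin, \emph{On isolated rational singularities of surfaces},
Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{CFHR}
F.~Catanese, M.~Franciosi, K.~Hulek, and M.~Reid,
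\emph{Embeddings of curves and surfaces},
Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem{Ko}
K.~Konno, \emph{Chain-connected component decomposition of curves on surfaces},
J. Math. Soc. Japan \textbf{62} (2010), 467--486.

\bibitem{La}
H.~B. Laufer, \emph{On rational singularities},
Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem{NN}
J.~Nagy and A.~N\'emethi,
\emph{The Abel map for surface singularities I. Generalities and examples},
arXiv:1809.03737.

\bibitem{NNO}
J.~Nagy, A.~N\'emethi, and T.~Okuma,
\emph{Normal reduction number of normal surface singularities},
arXiv:2108.12274.

\bibitem{Ok}
T.~Okuma, \emph{Cohomology of ideals in elliptic surface singularities},
Illinois J. Math. \textbf{61} (2017), 259--273.

\bibitem{OWYc}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida,
\emph{The normal reduction number of two-dimensional cone-like singularities},
Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1909.13190.

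\bibitem{OWY}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida,
\emph{A variant of R\"ohr's vanishing theorem with an application to the normal
reduction number for normal surface singularities}, arXiv:2512.13042.

\bibitem{Re}
M.~Reid, \emph{Chapters on algebraic surfaces}, Complex algebraic geometry,
IAS/Park City Math. Ser., vol.~3, Amer. Math. Soc., 1997;
arXiv:alg-geom/9602006.

\bibitem{Ro}
A.~R\"ohr, \emph{A vanishing theorem for line bundles on resolutions of surface
singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{65} (1995), 215--223.

\end{thebibliography}

\end{document}
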